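\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\define}[1]{\textit{#1}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\intd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Nm}{\mathrm{N}}
\DeclareMathOperator{\lp}{L}

\title[Polynomial configurations in prime elements]{Polynomial configurations in the prime elements of rings of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
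We show that polynomials over the ring of integers of a number field yield configurations in all relatively dense sets of prime elements exactly when they share a root modulo each non-zero ideal.
This carries theorems of Bergelson, Leibman and Lesigne and of Bergelson and Robertson over to the primes.
We also prove the multidimensional polynomial Szemer\'edi theorem in Cartesian powers of the primes, over any number field and with no non-degeneracy hypothesis.
In both cases we obtain a lower bound of the expected order for the number of configurations, even when the parameter has polylogarithmic size.
\end{abstract}

\maketitle

\section{Introduction}

Let $p_1,\dots,p_k : \Z^d \to \Z^r$ be polynomial mappings and let $E \subset \Z^r$ have positive upper density.
If every $p_j$ vanishes at the origin, then by the theorem of Bergelson and Leibman \cite{BL} the set $E$ contains non-trivial configurations
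\begin{equation}
\label{eqn:config}
x,\; x + p_1(u),\; \dots,\; x + p_k(u).
\end{equation}
For $r = 1$, Bergelson, Leibman and Lesigne \cite{BLL} weakened the hypothesis to the necessary one, that the polynomials share a root to every modulus.
Bergelson and Robertson \cite{BR} did the same with $\Z$ replaced by the ring of integers of any number field.

One expects all of these theorems to remain true inside the primes.
Green and Tao \cite{GT} proved this for arithmetic progressions, and Tao and Ziegler \cite{TZ08,TZnarrow} proved it for $r = 1$ and polynomials vanishing at the origin.
Linear configurations in Cartesian powers of the primes were found by Cook, Magyar and Titichetrakun \cite{CMT}, Tao and Ziegler \cite{TZmulti}, and Fox and Zhao \cite{FZ}.
Linear configurations of prime elements were found by Tao \cite{Tao} in $\Z[i]$, and by Kai, Mimura, Munemasa, Seki and Yoshino \cite{KMMSY} in all number fields.
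Beyond this, the closest results known to us are that of L\^e \cite{Le}, who treats a single intersective polynomial over $\Z$, and that of Lott, Magyar and Ponagandla \cite{LMP}, who treat multidimensional polynomial configurations subject to a non-degeneracy condition.
Here we prove the prime analogues of all three theorems in the first paragraph.

Fix a number field $L$ of degree $m$, its ring of integers $\OO$, and a $\Z$-basis of $\OO$ containing $1$.
Write $|x|$ for the largest absolute value of a coordinate of $x$, and $[H]$ for the set of elements whose coordinates all lie in $[0,H]$.
Let $\PP$ be the set of prime elements of $\OO$ and put $\PP_N = \{x \in \PP : |x| \le N\}$.
The prime ideal theorem for the principal class and the unit theorem give $|\PP_N| \gg N^m/\log N$.

\begin{definition}
Polynomials $p_1,\dots,p_k$ in $\OO[u_1,\dots,u_d]$ are \define{jointly intersective} if they have a common root modulo each non-zero ideal of $\OO$.
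\end{definition}

\begin{definition}
\label{def:abundant}
Let $p_j = (p_{j,1},\dots,p_{j,r}) \in \OO[u_1,\dots,u_d]^r$ for $1 \le j \le k$.
Let $D \ge 1$ bound their degrees, put $p_0 = 0$, and put
\[
\kappa = \sum_{i=1}^r |\{p_{0,i},\dots,p_{k,i}\}|.
\]
The family is \define{abundant in the primes} if for each $\delta > 0$ there is $C$ with the following property.
Whenever $N \ge C$, $(\log N)^C \le H \le N^{1/D}$, and $A \subset \PP_N^r$ has at least $\delta(N^m/\log N)^r$ elements, there are at least
\[
\frac{N^{mr}H^{md}}{C(\log N)^\kappa}
\]
pairs $(x,u) \in A \times [H]^d$ for which \eqref{eqn:config} lies in $A$.
\end{definition}

The exponent $\kappa$ counts the elements that are required to be prime, so this is the order of magnitude that the usual heuristics predict.
Our main results are the following.

\begin{theorem}
\label{thm:intersective}
Polynomials $p_1,\dots,p_k$ in $\OO[u_1,\dots,u_d]$ are abundant in the primes if and only if they are jointly intersective.
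\end{theorem}

\begin{theorem}
\label{thm:multi}
For every $r \ge 1$, any $p_1,\dots,p_k$ in $\OO[u_1,\dots,u_d]^r$ that vanish at the origin are abundant in the primes.
\end{theorem}

Only $O(N^{mr}H^{md-1})$ pairs have $u$ on a given hypersurface, so the theorems have the following consequence.

\begin{corollary}
Let $A \subset \PP^r$ satisfy $\limsup_N |A \cap \PP_N^r|/|\PP_N|^r > 0$.
Suppose that $p_1,\dots,p_k$ vanish at the origin, or that $r = 1$ and they are jointly intersective.
Then the set of $u \in \OO^d$ for which $A$ contains a configuration \eqref{eqn:config} is Zariski dense.
\end{corollary}

For instance, with $f(u) = (u^2-13)(u^2-17)(u^2-221)$, every relatively dense set of rational primes contains arbitrarily long arithmetic progressions whose difference is a value of $f$.
Every relatively dense set of pairs of primes contains a triple $(x,y)$, $(x+u,y)$, $(x,y+u^2)$ with $u \ne 0$.
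Every relatively dense set of Gaussian primes contains $x, x+u, x+u^2,\dots,x+u^k$ with $u \ne 0$.

We do not treat jointly intersective families with $r \ge 2$.
Such a result would contain the multidimensional conjecture of \cite{BLL}; see \cite{FS} for recent progress on that conjecture.

Each theorem has its own obstacle.
Sieve methods force one to work in a residue class to a large modulus $W$.
For Theorem~\ref{thm:intersective} we therefore need a recurrence constant that does not depend on $W$, and \cite{BLL,BR} do not provide one.
We obtain it by identifying the limit of an intersective average on a nilmanifold with the limit of a \emph{linear} average for a nilpotent group of transformations.

For Theorem~\ref{thm:multi} the obstacle is that a Cartesian power of the primes has no pseudorandom majorant: if three corners of an axis-parallel rectangle belong to it then so does the fourth.
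In \cite{FZ,TZmulti} this is overcome by sampling a large grid of primes at random.
That requires asymptotic counts of prime configurations, which in the polynomial case are known only for restricted families (see \cite{TZ18}).
We use no such asymptotics.
We show instead that the distribution of each point of the random grid has a density measurable with respect to the $\sigma$-algebra generated by product sets.
One application of \cite{BL} places the grid in a region where the conditional density of $A$ is large, and a second finds the configuration inside the grid.

The transference tools are adapted from earlier work.
The majorant is the Goldston--Y{\i}ld{\i}r{\i}m weight as used in \cite{GT,Tao,TZ08,KMMSY}, PET induction with weights comes from \cite{TZ08}, and the densification argument is due to Conlon, Fox and Zhao \cite{CFZ} and was applied to polynomials in \cite{TZnarrow}.

Section~\ref{sec:prelim} collects standard facts, and Section~\ref{sec:uniform} contains the uniform recurrence theorem.
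The majorant is built in Section~\ref{sec:majorant}, and Section~\ref{sec:factors} compares weighted and unweighted averages.
Theorems~\ref{thm:intersective} and~\ref{thm:multi} are proved in Section~\ref{sec:main}.

\section{Preliminaries}
\label{sec:prelim}

We write $\E$ for the average over a finite set, and all functions on finite sets are real-valued.
We begin with uniform versions of two recurrence theorems.

\begin{lemma}
\label{lem:recurrence}
Fix $\alpha > 0$, $s \in \mathbb{N}$ and polynomial mappings $P_0,\dots,P_k : \Z \to \Z^n$ vanishing at $0$.
There are $a_0 \in \mathbb{N}$ and $c > 0$ such that the following hold for every set $B$ of measure at least $\alpha$ in a probability space.
\begin{enumerate}
\item For any measure-preserving action $T$ of $\Z^n$, some $1 \le a \le a_0$ satisfies $\mu(\bigcap_j T^{-P_j(a)}B) > c$.
\item For any invertible measure-preserving $S_0,\dots,S_k$ generating a nilpotent group of step at most $s$, some $1 \le a \le a_0$ satisfies $\mu(\bigcap_j S_j^{-a}B) > c$.
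\end{enumerate}
\end{lemma}
\begin{proof}
That some $a \ge 1$ gives positive measure is the main theorem of \cite{BL} in the first case and of \cite{Lei98} in the second.
Let $G$ be $\Z^n$ or the free $s$-step nilpotent group of rank $k+1$.
It is enough to consider invariant measures on $\{0,1\}^G$ with $B$ the cylinder at the identity.
Those with $\mu(B) \ge \alpha$ form a compact set.
The open sets on which a given pair $(a,c)$ works cover it, and we take a finite subcover.
\end{proof}

Applying (1) to $(\Z/S\Z)^n$ with $S$ large shows that every subset of density at least $\alpha$ in a large enough cube of $\Z^n$ contains a translate of $\{P_0(a),\dots,P_k(a)\}$ for some $1 \le a \le a_0$.
We also have the following counting version.

\begin{lemma}
\label{lem:varnavides}
Let $Q_0,\dots,Q_k \in \OO[h_1,\dots,h_d]^r$ have degree at most $D$ and vanish at $0$.
If $B \subset (\OO/M\OO)^r$ has density at least $\alpha$, then for all $S \ge 1$
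\[
\E_{h \in [S]^d}\,\E_x \prod_j 1_B(x + Q_j(h)) \ge c,
\]
where $c > 0$ depends only on $\alpha,k,D,d$ and $m$.
\end{lemma}
\begin{proof}
Let $Q_{j,t}$ be the homogeneous part of $Q_j$ of degree $t$.
For fixed $h$, let the basis vector $e_{j,t}$ of $\Z^{(k+1)D}$ act by adding $Q_{j,t}(h)$, and apply Lemma~\ref{lem:recurrence} with $P_j(a) = \sum_t a^t e_{j,t}$.
For some $a \le a_0$ the inner average at $ah$ is then bounded below.
Sum over $h \in [S/a_0]^d$, noting that $(a,h) \mapsto ah$ is at most $a_0$-to-one.
\end{proof}

Next we describe the induction scheme of \cite{BL}.
Let $\mathcal{F}$ be a finite list of polynomial mappings over an integral domain of characteristic zero, in \define{main variables} $h$ and \define{parameters} $u$.
Degrees and leading homogeneous parts are taken with respect to $h$.
The \define{derivative} of $\mathcal{F}$ at a member $P_*$ is the list of all
\[
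(P-P_*)(h+u',u) \quad\text{and}\quad (P-P_*)(h+u'',u),
\]
where $P$ runs over the members for which $P - P_*$ depends on $h$, and $u',u''$ are new parameters.

\begin{lemma}
\label{lem:pet}
If one repeatedly takes the derivative at a member of least degree, then the list becomes empty after a number of steps bounded in terms of its initial length and degree.
\end{lemma}
\begin{proof}
For $e \ge 1$ let $n_e$ be the number of different leading parts among the members of degree $e$.
Let $n_0$ be $1$ if some member is independent of $h$, and $0$ otherwise.
If $P_*$ has the least degree $e$, the derivative has smaller $n_e$ and the same $n_{e'}$ for all $e' > e$.
So $(\dots,n_1,n_0)$ decreases lexicographically.
The length at most doubles at each step, so K\"onig's lemma gives a uniform bound.
\end{proof}

We will use the Schwartz--Zippel bound in the following form.
If independent variables each take every value with probability at most $\epsilon$, then a non-zero polynomial of degree $e$ in them vanishes with probability at most $e\epsilon$.

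From Section~\ref{sec:majorant} onwards all objects depend on an index $l \in \mathbb{N}$ unless they are called \define{fixed}.
Limits, identities and the symbols $o(1)$, $O(1)$ and $\ll$ refer to a fixed non-principal ultrafilter in $l$.
A uniformly bounded sequence of functions on finite sets $X = X_l$ defines a real function on the ultraproduct, which we call \define{internal}.
Weights $\nu \ge 0$ with $\E\nu = 1+o(1)$ determine a probability measure $\mu_\nu$ on the $\sigma$-algebra generated by the internal functions, with $\int F \intd\mu_\nu = \lim \E\,\nu F$.
Every measurable function with values in a compact interval agrees almost everywhere with an internal function having values in that interval \cite{Loeb}.

\section{Uniform recurrence for intersective polynomials}
\label{sec:uniform}

In this section $p_1,\dots,p_k \in \OO[u_1,\dots,u_d]$ are jointly intersective and $p_0 = 0$.
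We may assume that $p_0,\dots,p_k$ are distinct.
Their differences are then non-constant, since each has a root modulo every non-zero ideal.

\begin{theorem}
\label{thm:uniform}
For each $\alpha > 0$ there is $c > 0$ with the following property.
Let $T$ be a measure-preserving action of $\OO$ on a compact metric probability space, let $\mu(B) \ge \alpha$, and let $W \in \mathbb{N}$.
Then there is $u \in \OO^d$ such that $W$ divides every $p_j(u)$ and $\mu(\bigcap_j T^{-p_j(u)}B) > c$.
\end{theorem}

The proof uses four known facts.
\begin{enumerate}
\item[(F1)] For an ergodic action and $\mu(B) > 0$, any jointly intersective family satisfies $\mu(\bigcap_j T^{-p_j(u)}B) > 0$ for some $u$ \cite[Theorem~1.6]{BR}.
\item[(F2)] There is $s$, depending only on the polynomials, for which the following holds.
Every ergodic action has a factor, an inverse limit of nilrotations of step at most $s$, such that projecting a bounded $f$ to the factor changes $\int \prod_j f \circ T^{p_j(u)} \intd\mu$ by a sequence tending to zero in density.
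See \cite[Theorems~4.3 and~5.2]{BR}, and for the dependence of $s$ see \cite[Theorem~5.9]{BR} and the paragraph after it.
\item[(F3)] For every polynomial orbit $\Z^n \to G/\Gamma$ in a nilmanifold there is a finite index subgroup of $\Z^n$ such that, on each of its cosets, the orbit lies in and is well distributed in a closed orbit of a connected subgroup of $G$ \cite{Lei05}.
The same then holds for all smaller finite index subgroups, because proper sub-nilmanifolds of a connected nilmanifold are null.
\item[(F4)] A connected nilpotent Lie group acting transitively on a nilmanifold has an element all of whose non-zero powers are uniquely ergodic \cite{Parry}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
By compactness there are nested cosets $C_q = \zeta_q + q!\,\OO^d$ on which every $p_j$ is divisible by $q!$.
For each $q$ the polynomials $p_j(\zeta_q + q!u)$ are then jointly intersective.
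For measurable $0 \le f \le 1$ put
\[
I_q(f) = \liminf_{S \to \infty}\; \E_{u \in C_q \cap [S]^d} \int \prod_j f \circ T^{p_j(u)} \intd\mu.
\]
It suffices to bound $\liminf_q I_q(f)$ below in terms of $\alpha$ whenever $\int f \intd\mu \ge \alpha$.

Suppose first that $T$ is an ergodic nilrotation on $G/\Gamma$ of step at most $s$.
Let $Z$ be a connected component with Haar probability measure $\mu_Z$, fix $z \in Z$, and let $b \in G^\circ$ be given by (F4) for $Z$.
When $q$ is large, $T^{p_j(u)}$ preserves $Z$ for all $u \in C_q$.
By (F3) the orbit
\[
(u,t) \mapsto \big(T^{p_0(u)}b^t z,\dots,T^{p_k(u)}b^t z\big), \qquad (u,t) \in C_q \times q!\Z,
\]
is then well distributed in a closed orbit $Y \subset Z^{k+1}$ of a connected subgroup $G'$ of $G^{k+1}$.
Averaging first over $t$ gives
\begin{equation}
\label{eqn:firstLimit}
\lim_{S \to \infty} \E_{u \in C_q \cap [S]^d} \int \prod_j f \circ T^{p_j(u)} \intd\mu_Z = \int f^{\otimes(k+1)} \intd\mu_Y
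\end{equation}
for continuous $f$.
This extends to bounded measurable $f$, since all the measures involved have every marginal equal to $\mu_Z$.

The set $Y$ contains $(T^{p_j(u)}x)_j$ for all $x \in Z$ and $u \in C_q$.
By (F1) it therefore meets $U^{k+1}$ for every non-empty open $U \subset Z$.
Hence $Y$ contains the diagonal of $Z^{k+1}$.
Let $(S_0,\dots,S_k) \in G'$ be given by (F4) for $Y$.
Since the diagonal measure is carried by $Y$, unique ergodicity gives
\begin{equation}
\label{eqn:secondLimit}
\int f^{\otimes(k+1)} \intd\mu_Y = \lim_{n \to \infty} \E_{1 \le t \le n} \int \prod_j f \circ S_j^{at} \intd\mu_Z
\end{equation}
for every $a \ge 1$, again for all bounded measurable $f$.

If $\int f \intd\mu_Z \ge \alpha/2$ then $\mu_Z(f \ge \alpha/4) \ge \alpha/4$.
For each $t$ apply Lemma~\ref{lem:recurrence}(2) to this set and to $S_0^t,\dots,S_k^t$.
Summing \eqref{eqn:secondLimit} over $a \le a_0$ shows that \eqref{eqn:firstLimit} is bounded below in terms of $\alpha$, $k$ and $s$.
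The components with $\int f \intd\mu_Z \ge \alpha/2$ have total measure at least $\alpha/2$.
Thus $\liminf_q I_q(f) \ge c_1(\alpha) > 0$, with a constant that does not depend on the nilmanifold.

Since $|I_q(f)-I_q(f')| \le (k+1)\|f-f'\|_1$, the same bound holds for inverse limits of nilrotations.
By (F2) it holds for all ergodic actions.
For a general action, the ergodic components on which $f$ has integral at least $\alpha/2$ have measure at least $\alpha/2$.
Two applications of Fatou's lemma give $\liminf_q I_q(f) \ge \alpha c_1(\alpha/2)/2$.
\end{proof}

\begin{corollary}
\label{cor:uniform}
For each $\alpha > 0$ there is $c > 0$, and for each $W \in \mathbb{N}$ there is a finite set $F(\alpha,W) \subset \OO^d$, with the following property.
For every $M$ and every $B \subset \OO/M\OO$ of density at least $\alpha$, there is $u \in F(\alpha,W)$ such that $W$ divides every $p_j(u)$ and
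\[
\E_x \prod_j 1_B\big(x + p_j(u)/W\big) > c.
\]
\end{corollary}
\begin{proof}
The compactness argument in Lemma~\ref{lem:recurrence} confines $u$ in Theorem~\ref{thm:uniform} to a finite set depending on $\alpha$ and $W$.
Apply this to the set of all $Wx+y$ in $\OO/MW\OO$, where $x \in B$ and $y$ runs over representatives of $\OO/W\OO$.
\end{proof}

\section{A majorant for the prime elements}
\label{sec:majorant}

Fix $D \ge 1$.
Let $N \ge l$ and $(\log N)^l \le H \le N^{1/D}$.
Let $W$ be the product of the rational primes up to $w$, where $w \to \infty$ so slowly that $W^w \le \log l$.
Put
\[
M = \lfloor 10N/W \rfloor, \qquad X = \OO/M\OO, \qquad \beta = \prod_{\pp \mid W}(1-1/\Nm\pp)^{-1},
\]
and introduce the three scales
\[
H_0 = H/W^w, \qquad H_1 = H^{1/2}, \qquad H_2 = H^{1/4}.
\]
Call $\gamma \in \OO$ \define{tame} if $|\gamma| \le W^{O(1)}$.
A \define{tame polynomial} has tame coefficients, a fixed number of variables, and total degree at most $D$.
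Its values are $o(M)$ when the variables lie in $[H_0]$.
Note that $\log N$, $W^w$ and the sizes of tame elements are all at most $H^{o(1)}$.

For $b \in [W]$ coprime to $W$, let $\Pi_b$ be the set of $x \in \OO$ for which $Wx+b$ belongs to $\PP_N$ and has absolute norm greater than $N^{1/2}$.
Such $x$ satisfy $|x| \le M/4$, and we regard $\Pi_b$ as a subset of $X$.

\begin{proposition}
\label{prop:majorant}
Fix $K \in \mathbb{N}$.
There is $\theta \asymp (\log N)/\beta$, and for each $b$ there is $\nu : X \to [0,\infty)$, such that
\begin{enumerate}
\item $\nu = \theta$ on $\Pi_b$;
\item $\E\,\nu^K \le H^{o(1)}$;
\item if $Q_1,\dots,Q_J$ are distinct tame polynomials with $J \le K$, and each of their variables ranges over $[H_0]$, $[H_1]$ or $[H_2]$, then for every fixed $t \in \mathbb{N}$
\[
\E_h \Big| \E_x \prod_j \nu(x+Q_j(h)) - 1 \Big|^t = o(1).
\]
\end{enumerate}
\end{proposition}

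We call $\nu$ a \define{majorant of order $K$}.

\begin{proof}
Put $R = N^{1/(10K)}$.
Fix a smooth real function $\chi$ supported in $[-1,1]$ with $\chi(0) = 1$.
Put $c_\chi = \int_0^\infty \chi'(y)^2 \intd y$, and let $\rho$ be the residue of the Dedekind zeta function $\zeta_L$ at $1$.
Define
\[
\Lambda(y) = \sum_{\mathfrak{d} \mid y} \mu_L(\mathfrak{d})\,\chi\Big(\frac{\log \Nm\mathfrak{d}}{\log R}\Big), \qquad \theta = \frac{\rho\log R}{c_\chi\beta},
\]
where $\mu_L$ is the M\"obius function on ideals.
Let $\nu(x) = \theta\Lambda(Wx+b)^2$ if $|x| \le M/4$, and let $\nu = 1$ on the rest of $X$.
Property (1) is clear.

Given $y_1,\dots,y_J$ with $|y_j| < M/4$, let $\sigma(y_1,\dots,y_J)$ be the mean value over $x \in \OO$ of the periodic function $\prod_j \theta\Lambda(W(x+y_j)+b)^2$.
Expanding the product gives $O(R^{2K})$ terms, each with period at most $R^{2K}$ in every coordinate.
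So its sum over a box with sides at most $M$ is $\sigma$ times the size of the box, with error $O(\theta^K R^{4K}M^{m-1}) = o(M^m)$.
The cube of side $M$ centered at $0$ splits into $O(1)$ boxes on each of which the set $\{j : |x+y_j| \le M/4\}$ is constant.
Therefore, up to $o(1)$, the average $\E_x\prod_j\nu(x+y_j)$ is a convex combination of the values of $\sigma$ at subfamilies of $y_1,\dots,y_J$.

Write $\chi(y) = \int \varphi(\xi)e^{-(1+i\xi)y}\intd\xi$ with $\varphi$ rapidly decreasing.
Put $z_j = (1+i\xi_j)/\log R$ and $z_j' = (1+i\xi_j')/\log R$.
The Chinese remainder theorem gives
\[
\sigma(y_1,\dots,y_J) = \theta^J \int \prod_{\pp \nmid W} E_\pp \; \prod_j \varphi(\xi_j)\varphi(\xi_j') \intd\xi_j\intd\xi_j'.
\]
Here, with $q = \Nm\pp$ and with $\epsilon_j(x)$ the indicator of $\pp \mid W(x+y_j)+b$,
\[
E_\pp = \E_{x \bmod \pp} \prod_j \big(1-\epsilon_j(x)q^{-z_j}\big)\big(1-\epsilon_j(x)q^{-z_j'}\big).
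\]
In all cases $E_\pp = 1+O(q^{-1-1/\log R})$.
Hence $\sigma \le (\log N)^{O(1)}$, which proves (2).

If the $y_j$ are distinct modulo $\pp$, then the $\epsilon_j$ have disjoint supports and
\[
E_\pp = \big(1+O(q^{-2})\big) \prod_j \frac{(1-q^{-1-z_j})(1-q^{-1-z_j'})}{1-q^{-1-z_j-z_j'}}.
\]
Otherwise the same formula holds with $O(q^{-1})$ in place of $O(q^{-2})$.
Let $\zeta_W$ be $\zeta_L$ with the factors at $\pp \mid W$ removed.
Let $S$ be the sum of $1/\Nm\pp$ over the $\pp \nmid W$ dividing $\prod_{j<j'}(y_j-y_{j'})$, which we assume to be non-zero.
Then
\[
\prod_{\pp \nmid W}E_\pp = \Big(1+O\big(e^{O(S+1/w)}-1\big)\Big)\prod_j \frac{\zeta_W(1+z_j+z_j')}{\zeta_W(1+z_j)\zeta_W(1+z_j')}.
\]
When all $|\xi_j|$ and $|\xi_j'|$ are at most $\sqrt{\log R}$ we may use $\zeta_W(1+z) = (1+o(1))\rho/(\beta z)$.
The remaining range is negligible, because the zeta factors and their reciprocals are $O(\log R)$ and $\varphi$ decreases rapidly.
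Since
\[
\iint \varphi(\xi)\varphi(\xi')\frac{(1+i\xi)(1+i\xi')}{2+i\xi+i\xi'}\intd\xi\intd\xi' = c_\chi,
\]
we conclude that
\begin{equation}
\label{eqn:pointwise}
\E_x\prod_j\nu(x+y_j) = 1+o(1)+O\big(e^{O(S)}-1\big).
\end{equation}

For (3), put $y_j = Q_j(h)$ and $\Delta = \prod_{j<j'}(Q_j-Q_{j'})$.
The event $\Delta(h) = 0$ has probability $O(1/H_2)$, so it is negligible by (2) and H\"older's inequality.
By \eqref{eqn:pointwise} it remains to show that, off this event, $e^{CS}-1$ has average $o(1)$ for each fixed $C$.

Let $\gamma$ be a non-zero coefficient of $\Delta$.
Its norm is $e^{O(w)}$, so the primes $\pp \nmid W$ dividing $\gamma$ contribute $O(1/\log w)$ to $S$.
Only $O(1)$ primes lying over rational primes $p > H_2$ divide $\Delta(h)$, and these contribute $o(1)$.
Any other $\pp \nmid W$ lies over some $w < p \le H_2$.
It divides $\Delta(h)$ with probability $O(1/p)$, by the Schwartz--Zippel bound modulo $\pp$.
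Finally, ordering by norm, telescoping and using Mertens' theorem gives
\[
\exp\Big(C\sum_{\pp\in\mathcal{S}}\frac{1}{\Nm\pp}\Big)-1 \ll \sum_{\pp\in\mathcal{S}}\frac{(\log \Nm\pp)^{O(1)}}{\Nm\pp} \ll \sum_{\pp\in\mathcal{S}}(\Nm\pp)^{-1/2}
\]
for every finite set $\mathcal{S}$ of prime ideals.
The required average is therefore $o(1)+O(\sum_{p>w}p^{-3/2}) = o(1)$.
\end{proof}

\section{Characteristic factors for weighted polynomial averages}
\label{sec:factors}

Our goal in this section is Theorem~\ref{thm:transfer}, which replaces functions dominated by a majorant with bounded ones.
Main variables always range over $[H_0]$.
We first show that a majorant can be deleted from an average when it is not attached to any of the other functions.

\begin{lemma}
\label{lem:delete}
Let $\nu_1,\dots,\nu_r$ be majorants of order $K$.
Consider tame polynomials in main variables $h$ and parameters $u$, each parameter ranging over $[H_1]$ or $[H_2]$.
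Let $\mathcal{F}$ be a list of $r$-tuples $P = (P_1,\dots,P_r)$ of such polynomials.
Let $\mathcal{U}$ and $\mathcal{V}$ be disjoint sets of pairs $(i,Q)$, where $1 \le i \le r$ and $Q$ is such a polynomial.
Assume that $\mathcal{U}$ is non-empty and that $Q-P_i$ depends on $h$ for all $(i,Q) \in \mathcal{U}$ and $P \in \mathcal{F}$.
If $K$ is large in terms of $D$ and the sizes of $\mathcal{F},\mathcal{U},\mathcal{V}$, then
\begin{equation}
\label{eqn:delete}
\E_{h,u}\,\E_{x\in X^r}\; \omega(h,u)\prod_{P\in\mathcal{F}}f_P(x+P)\prod_{(i,Q)\in\mathcal{V}}\nu_i(x_i+Q)\prod_{(i,Q)\in\mathcal{U}}(\nu_i-1)(x_i+Q)
\end{equation}
is $o(1)$ for all functions $\omega$ and $f_P$ bounded by $1$.
\end{lemma}
\begin{proof}
If $\mathcal{F}$ is empty, the average over $x$ factors over the coordinates.
The claim then follows by expanding the last product and using Proposition~\ref{prop:majorant}(3) with H\"older's inequality.

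Otherwise choose $P_* \in \mathcal{F}$ of least degree and replace $x$ by $x-P_*$.
Consider the factors whose polynomials are now independent of $h$.
None of them comes from $\mathcal{U}$, so their product is bounded by the product $G(x,u)$ of those that come from $\mathcal{V}$.
Let $\Phi(x,h,u)$ be the product of $\omega$ and all the other factors.
Replacing $h$ by $h+u'$, with the entries of $u'$ in $[H_1]$, changes \eqref{eqn:delete} by at most $H^{o(1)}H_1/H_0 = o(1)$.
Average over $u'$ and apply the Cauchy--Schwarz inequality.
As $\E\,G = 1+o(1)$, it is enough to prove that
\begin{equation}
\label{eqn:vdc}
\E\; G(x,u)\,\Phi(x,h+u',u)\,\Phi(x,h+u'',u) = o(1).
\end{equation}

This average has the form \eqref{eqn:delete}, with $\mathcal{F}$ replaced by its derivative at $P_*$.
The two copies of a polynomial that depends on $h$ are distinct.
Setting $u' = u'' = 0$ shows that copies of different pairs $(i,Q)$ are distinct, and that the differences $Q-P_i$ still depend on $h$.
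So the hypotheses persist.
By Lemma~\ref{lem:pet} the list is empty after boundedly many steps, each of which at most doubles the number of factors.
\end{proof}

Fix $J \in \mathbb{N}$.
A \define{dual function} is a function on $X$ of the form
\[
\Psi(x) = \E_h\,\omega(h)\prod_{j=1}^J g_j(x+Q_j(h)),
\]
where $\omega$ and the $g_j$ are bounded by $1$, and the $Q_j$ are non-constant tame polynomials.
Lemma~\ref{lem:delete} cannot handle products of arbitrarily many dual functions with one value of $K$.
We therefore approximate dual functions by members of a simpler algebra.

\begin{definition}
Fix $s \in \mathbb{N}$.
A \define{cylinder product} is a function of $t = (t_0,\dots,t_s)$ of the form $\prod_{a=0}^s b_a(t)$, where $|b_a| \le 1$ and $b_a$ does not depend on $t_a$.
A bounded function $F$ on $X$ is \define{$s$-structured} if there is a tame $q_0 \ne 0$ with the following property.
For every tame multiple $q$ of $q_0$, the function
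\[
t \mapsto F\big(x+q(t_0+\dots+t_s)\big), \qquad t \in [H_2]^{s+1},
\]
is within $o(1)$ of a linear combination of cylinder products whose coefficients have absolute sum $O(1)$, uniformly in $x$ and $t$.
\end{definition}

The $s$-structured functions form an algebra containing the constants.
Let $\mathscr{Z}_s$ be the $\sigma$-algebra that they generate on the ultraproduct, and let $\mu$ be the measure given by the weight $1$.

\begin{lemma}
\label{lem:dualStructured}
There is $s$, depending only on $J$ and $D$, such that every dual function is a limit in $\lp^2(\mu)$ of $s$-structured functions.
\end{lemma}
\begin{proof}
The $s$-structured functions are dense in $\lp^2(\mathscr{Z}_s,\mu)$.
By considering $\Psi-\E(\Psi|\mathscr{Z}_s)$, it is enough to show that if $|f| \le 1$ and $\lim\E\,f\Psi \ne 0$, then $\lim\E\,fF \ne 0$ for some $s$-structured $F$.

Regard $\E\,f\Psi$ as an average over the list $Q_0,Q_1,\dots,Q_J$, where $Q_0 = 0$ is the \emph{marked} member, carrying $f$.
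Subtract from every member one of largest degree.
Now the marked member has the largest degree in the list, and its difference with each other member depends on $h$.

Suppose that one of these differences has degree at least $2$.
Among the unmarked members of least degree choose $P_*$ to maximize $\deg(Q_0-P_*)$.
Then $\deg(Q_0-P_*)$ is the largest degree of any $Q_0-P$, since either $\deg P_* < \deg Q_0$ or all members have the same degree.
Perform the step leading to \eqref{eqn:vdc}, with no majorants and with the entries of $u',u''$ in $[W]$.
The new average again has non-zero limit.
Mark the first copy of $Q_0-P_*$, which has the largest degree in the new list.
Its difference with the second copy depends on $h$ because $\deg(Q_0-P_*) \ge 2$.
Its other differences depend on $h$, as one sees by setting $u' = u'' = 0$.

By Lemma~\ref{lem:pet}, after boundedly many steps all differences with the marked member have degree exactly $1$.
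Their linear parts are non-zero for all but a proportion $O(1/W)$ of the parameter values.
Fixing suitable values and translating $x$, we obtain
\[
\lim \E_{x,h}\,\omega(h)f(x)\prod_{a=1}^s g_a(x+c_a\cdot h) \ne 0
\]
with new functions $\omega,g_a$ bounded by $1$ and non-zero tame vectors $c_a$.
After padding with constant functions, $s$ depends only on $J$ and $D$.

Let $q_0$ be the product of one non-zero entry from each $c_a$.
There are tame vectors $e_a$ with $c_a\cdot e_a = q_0$.
For $v \in [H_1]^{s+1}$, replacing $h$ by $h_v = h-\sum_{a\ge1}v_ae_a$ changes the average by $o(1)$.
So for some $h$ the function
\[
F(y) = \E_v\,\omega(h_v)\prod_{a=1}^s g_a(y+c_a\cdot h_v)
\]
satisfies $\lim\E\,fF \ne 0$.

To see that $F$ is $s$-structured, write $y = x+q_0\sum_a v_a$.
As a function of $(x,v)$, the factor $\omega$ is independent of $v_0$ and the factor $g_a$ is independent of $v_a$.
Thus $F(y) = \E_v\prod_{a=0}^s b_a(y-q_0\sum v,\,v)$, where $b_a(x,v)$ is independent of $v_a$.
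If $q = q_0q'$ is tame then so is $q'$, and substituting $v+q't$ for $v$ gives
\[
F\Big(x+q\sum t\Big) = \E_v\prod_{a=0}^s b_a\Big(x-q_0\sum v,\;v+q't\Big)+o(1)
\]
for $t \in [H_2]^{s+1}$.
The right-hand side is an average of cylinder products in $t$.
\end{proof}

Fix this $s$.
For the rest of the section $\nu$ is a majorant whose order is large in terms of $J$ and $D$.

\begin{lemma}
\label{lem:orthogonal}
If $F$ is $s$-structured and $\Psi$ is a dual function, then $\E\,(\nu-1)F\Psi = o(1)$.
In particular $\E\,(\nu-1)F = o(1)$.
\end{lemma}
\begin{proof}
Replace $x$ by $x+q_0\sum t$, average over $t \in [H_2]^{s+1}$, and insert the approximation of $F$ by cylinder products.
The error is $o(1)\,\E(\nu+1) = o(1)$.
Applying the Cauchy--Schwarz inequality once in each $t_a$ removes the cylinder products.
After H\"older's inequality in $x$, it is enough to show that
\[
\E_x\,\E_{t^0,t^1}\prod_{\eta\in\{0,1\}^{s+1}}\big((\nu-1)\Psi\big)\Big(x+q_0\sum_a t_a^{\eta_a}\Big) = o(1).
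\]
Expand each copy of $\Psi$ with its own main variables and apply Lemma~\ref{lem:delete}.
The number of factors depends only on $J$ and $s$.
\end{proof}

It follows that $\mu_\nu = \mu$ on $\mathscr{Z}_s$.
Given $\phi : X \to [0,1]$, call $g : X \to [0,1]$ a \define{model} of $\nu\phi$ if $\E\,(\nu\phi-g)F = o(1)$ for every $s$-structured $F$.
Models exist: the measure $\phi\intd\mu_\nu$ is dominated by $\mu$ on $\mathscr{Z}_s$, and we take an internal version of its density.
The constant $1$ is a model of $\nu$.

Let $\Psi$ be a dual function and choose an $s$-structured $F$ within $\epsilon$ of it in $\lp^2(\mu)$.
Apply Lemma~\ref{lem:orthogonal} to $F^2$ and $F\Psi$, and Lemma~\ref{lem:delete} to $\Psi^2$.
This shows that $F$ is also within $\epsilon$ of $\Psi$ in $\lp^2(\mu_\nu)$.
As $\epsilon$ is arbitrary, every model $g$ of $\nu\phi$ satisfies
\begin{equation}
\label{eqn:model}
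\E\,(\nu\phi-g)\Psi = o(1).
\end{equation}

\begin{theorem}
\label{thm:transfer}
Let $Q_0,\dots,Q_n$, with $n \le J$, be tame polynomials whose pairwise differences are non-constant.
Suppose for each $j$ that either $f_j = \nu\phi_j$ with $0 \le \phi_j \le 1$ and $g_j$ is a model of $f_j$, or $f_j = g_j$ takes values in $[0,1]$.
Then for every fixed $t \in \mathbb{N}$
\[
\E_h\Big|\E_x\prod_j f_j(x+Q_j(h))-\E_x\prod_j g_j(x+Q_j(h))\Big|^t = o(1).
\]
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:majorant}(3) the difference has bounded moments of every fixed order.
So it is enough to show that its average against any $0 \le \omega(h) \le 1$ is $o(1)$.
We induct on the number of indices of the first kind.
If there are none there is nothing to prove.
Otherwise we may assume that $0$ is such an index and that $Q_0 = 0$.
Put
\[
\Phi(x) = \E_h\,\omega(h)\prod_{j\ge1}f_j(x+Q_j(h)), \qquad \Psi(x) = \E_h\,\omega(h)\prod_{j\ge1}g_j(x+Q_j(h)).
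\]
We have $0 \le \Phi \le \E_h\prod\nu(x+Q_j(h))$, the product being over the $j \ge 1$ of the first kind.
By Proposition~\ref{prop:majorant}(3) this upper bound tends to $1$ in mean square.
Hence $\Phi_1 = \min(\Phi,1)$ satisfies $\E\,(\Phi-\Phi_1)^2 = o(1)$.

The induction hypothesis gives $\E\,\psi(\Phi-\Psi) = o(1)$ for every $0 \le \psi \le 1$.
Taking $\psi = \Phi_1$ and $\psi = \Psi$ we get $\E\,(\Phi-\Psi)^2 = o(1)$.
Expanding the square and using Lemma~\ref{lem:delete} gives $\E\,(\nu-1)(\Phi-\Psi)^2 = o(1)$.
Therefore $\E\,f_0(\Phi-\Psi) = o(1)$ by the Cauchy--Schwarz inequality.
Finally $\E\,(f_0-g_0)\Psi = o(1)$ by \eqref{eqn:model}.
\end{proof}

\section{Polynomial configurations in the primes}
\label{sec:main}

Both proofs begin with the same reduction.
Suppose that a family $p_1,\dots,p_k$ is not abundant in the primes.
Then there is a fixed $\delta > 0$ such that for every $l$ some $N$, $H$ and $A$ violate Definition~\ref{def:abundant} with $C = l$.
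We adopt the notation of Section~\ref{sec:majorant}.

The norm of an element of $\OO$ is a monic polynomial in its coordinate along $1$.
Hence only $O(N^{m-1/2})$ elements of $\PP_N$ have absolute norm at most $N^{1/2}$.
The other elements lie in the $W^m/\beta$ classes coprime to $W$.
So there is $b = (b_1,\dots,b_r)$ such that, with $\Pi = \Pi_{b_1}\times\dots\times\Pi_{b_r}$, the set $A' = \{x\in\Pi : Wx+b\in A\}$ satisfies
\begin{equation}
\label{eqn:size}
|A'| \gg (\beta M^m/\log N)^r.
\end{equation}
Proposition~\ref{prop:majorant} with $K = 1$ gives $|\Pi_{b_i}| \ll \beta M^m/\log N$.
Consequently
\begin{equation}
\label{eqn:relative}
|A'| \ge 2\delta_0|\Pi|
\end{equation}
for some fixed $\delta_0 > 0$.
It is important that $\delta_0$ does not depend on the order of the majorants chosen below.

To reach a contradiction it suffices to find a fixed $a \in \mathbb{N}$ and some $\zeta \in [W]^d$ such that $W$ divides every $p_j(\zeta)$ and
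\begin{equation}
\label{eqn:goal}
\lim\;\theta^\kappa\,\E_{h\in[H_0]^d}\,\E_{x\in X^r}\prod_{j=0}^k 1_{A'}\Big(x+\frac{p_j(\zeta+aWh)}{W}\Big) > 0.
\end{equation}
Indeed, the shifts are $o(M)$, so there is no wrapping around.
Each pair $(x,h)$ counted by \eqref{eqn:goal} therefore gives a configuration in $A$ with $u = \zeta+aWh \in [H]^d$.
The number of these is
\[
\gg \frac{M^{mr}H_0^{md}}{\theta^\kappa} \ge (\log l)^{-O(1)}\frac{N^{mr}H^{md}}{(\log N)^\kappa},
\]
which is more than was assumed.

\begin{proof}[Proof of Theorem~\ref{thm:intersective}]
If the polynomials have no common root modulo a non-zero ideal, then the largest class of $\PP_N$ modulo that ideal contains no configuration \eqref{eqn:config}.

Conversely, let them be jointly intersective, with $p_0,\dots,p_k$ distinct, so that $\kappa = k+1$.
In the reduction above, let $w$ grow so slowly that for all $n \le w$ the elements of the sets $F(1/n,W)$ in Corollary~\ref{cor:uniform} have size at most $\log l$.
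Take $J = k$ in Section~\ref{sec:factors}, let $\nu$ be a majorant of large order for $\Pi$, and let $g$ be a model of $\nu1_{A'}$.
By \eqref{eqn:size} we have $\lim\E\,g > 0$.
So for some fixed $n$ the set $B = \{g \ge 1/n\}$ has density at least $1/n$.

Corollary~\ref{cor:uniform} gives $u_0$ of size at most $\log l$ such that $W$ divides every $p_j(u_0)$ and
\[
B' = \{x\in X : x+p_j(u_0)/W\in B \text{ for all } j\}
\]
has density bounded below by a fixed constant.
Apply Lemma~\ref{lem:varnavides} to $B'$ and the polynomials $(p_j(u_0+Wh)-p_j(u_0))/W$, which vanish at $h = 0$.
This gives
\[
\lim\E_{h\in[H_0]^d}\,\E_x\prod_j g\Big(x+\frac{p_j(u_0+Wh)}{W}\Big) > 0.
\]
Choose $\zeta\in[W]^d$ congruent to $u_0$ modulo $W$.
Replacing $u_0$ by $\zeta$ shifts $h$ by $o(H_0)$, which does not affect the limit.
The polynomials $p_j(\zeta+Wh)/W$ are tame and have non-constant differences.
By Theorem~\ref{thm:transfer} we may replace $g$ by $\nu1_{A'} = \theta1_{A'}$, and this is \eqref{eqn:goal} with $a = 1$.
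\end{proof}

We turn to Theorem~\ref{thm:multi}, so from now on the $p_j$ vanish at the origin.
Let $V$ be the additive group of polynomials in $\OO[u_1,\dots,u_d]$ that have degree at most $D$ and no constant term.
It is free abelian of finite rank, and $a\mapsto p_j(a\,\cdot)$ is a polynomial mapping $\Z\to V^r$ vanishing at $0$.
By the remark after Lemma~\ref{lem:recurrence} we can fix a cube $\Omega\subset V$ and $a_0\in\mathbb{N}$ such that every subset of $\Omega^r$ of density at least $\delta_0$ contains a set
\begin{equation}
\label{eqn:inGrid}
\{\mathbf{R}+p_j(a\,\cdot) : 0\le j\le k\}, \qquad \mathbf{R}\in\Omega^r,\quad 1\le a\le a_0.
\end{equation}

Take $J = 2|\Omega|$ in Section~\ref{sec:factors}.
Only now choose majorants $\nu_1,\dots,\nu_r$ for $\Pi_{b_1},\dots,\Pi_{b_r}$, of an order that is large in terms of $J,D,k$ and $r$.
Put $\nu = \nu_1\otimes\dots\otimes\nu_r$.
Let $\mathscr{R}$ be the $\sigma$-algebra on the ultraproduct of $X^r$ generated by the \define{rectangles} $C_1\times\dots\times C_r$ with internal sides.

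For $Q\in V$ put $Q^*(h) = Q(Wh)/W$, which is a tame polynomial.
Let $\lambda$ be the probability measure on the ultraproduct of $X^r\times[H_0]^d$ given by the weight
\[
\prod_{i=1}^r\prod_{Q\in\Omega}\nu_i(x_i+Q^*(h)).
\]
For $\mathbf{Q} = (Q_1,\dots,Q_r)\in\Omega^r$ put $\pi_{\mathbf{Q}}(x,h) = x+\mathbf{Q}^*(h)$.
These points form our random grid.
For $E\in\mathscr{R}$ let $\widehat{E} = \bigcap_{\mathbf{Q}}\pi_{\mathbf{Q}}^{-1}E$ be the event that the whole grid lies in $E$.

\begin{lemma}
\label{lem:marginal}
Each $\pi_{\mathbf{Q}}$ maps $\lambda$ to $\mu_\nu$.
For every $E\in\mathscr{R}$, the image of $1_{\widehat{E}}\lambda$ under $\pi_{\mathbf{Q}}$ has an $\mathscr{R}$-measurable density with respect to $\mu_\nu$.
\end{lemma}
\begin{proof}
The function $1_{\widehat{E}}$ is a limit in $\lp^1(\lambda)$ of linear combinations of products $\prod_{i,Q}\phi_{i,Q}(x_i+Q^*(h))$ with $0\le\phi_{i,Q}\le1$ internal.
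So it is enough to treat one such product.
Its image under $\pi_{\mathbf{Q}}$ is given by the weight $\nu(y)\Phi(y)\prod_i\phi_{i,Q_i}(y_i)$, where
\[
\Phi(y) = \E_h\prod_{i=1}^r\;\prod_{Q\in\Omega\setminus\{Q_i\}}(\nu_i\phi_{i,Q})\big(y_i+Q^*(h)-Q_i^*(h)\big).
\]
Define $\widetilde\Phi$ in the same way, with each $\nu_i\phi_{i,Q}$ replaced by a model.

Expand $\E\,\nu(\Phi-\widetilde\Phi)^2$ into four terms.
Each is an average over $(h,h')$ of a product of $r$ averages over $X$.
The $i$th of these involves the $2|\Omega|-1$ polynomials $0$, $(Q^*-Q_i^*)(h)$ and $(Q^*-Q_i^*)(h')$, whose differences are non-constant.
By Theorem~\ref{thm:transfer} and H\"older's inequality the four terms have the same limit.
Thus $\E\,\nu(\Phi-\widetilde\Phi)^2 = o(1)$, and the density is $\widetilde\Phi(y)\prod_i\phi_{i,Q_i}(y_i)$.

When all the $\phi_{i,Q}$ equal $1$ we may take $\widetilde\Phi = 1$, which proves the first claim.
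In general $\widetilde\Phi$ is an average over $h$ of functions $\psi_{1,h}(y_1)\cdots\psi_{r,h}(y_r)$ bounded by $1$.
Sampling $n$ values of $h$ independently shows that some average of $n$ of these functions is within $n^{-1/2}$ of $\widetilde\Phi$ in $\lp^2(\mu_\nu)$.
Hence $\widetilde\Phi$ agrees almost everywhere with an $\mathscr{R}$-measurable function.
\end{proof}

\begin{lemma}
\label{lem:grid}
If $E\in\mathscr{R}$ and $\mu_\nu(E)>0$ then $\lambda(\widehat{E})>0$.
\end{lemma}
\begin{proof}
We show that $\lambda(\widehat{E})\ge c(\alpha,\Omega,r)>0$ whenever $\mu_\nu(E)>2\alpha$.
By Lemma~\ref{lem:marginal}, changing $E$ on a set of measure $\epsilon$ changes $\lambda(\widehat{E})$ by at most $|\Omega|^r\epsilon$.
So we may assume that $E$ is a finite union of rectangles.
There are then partitions $X = C_{i,1}\cup\dots\cup C_{i,n}$ and a set $\mathcal{T}\subset\{1,\dots,n\}^r$ such that $E$ is the union of the rectangles $C_{1,t_1}\times\dots\times C_{r,t_r}$ with $t\in\mathcal{T}$.

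Choose models $g_{i,t}$ of $\nu_i1_{C_{i,t}}$ with $g_{i,1}+\dots+g_{i,n} = 1$.
Independently for each $i$ and each $y\in X$, let $\tau_i(y)$ equal $t$ with probability $g_{i,t}(y)$.
Consider the random set
\[
B = \{x\in X^r : (\tau_1(x_1),\dots,\tau_r(x_r))\in\mathcal{T}\}.
\]
Its expected density tends to $\mu_\nu(E)$, so it has density at least $\alpha$ with probability at least $\alpha$.
By Lemma~\ref{lem:varnavides}, the expected value of
\[
\E_{h\in[H_0]^d}\,\E_x\prod_{\mathbf{Q}\in\Omega^r}1_B(x+\mathbf{Q}^*(h))
\]
is bounded below by a constant that does not depend on $n$.

For all but a proportion $o(1)$ of the $h$, the points $Q^*(h)$ with $Q\in\Omega$ are distinct in $X$.
So up to $o(1)$ this expected value is
\[
\sum\;\E_h\prod_{i=1}^r\E_{x_i}\prod_{Q\in\Omega}g_{i,t_i(Q)}(x_i+Q^*(h)),
\]
the sum being over the maps $t_1,\dots,t_r:\Omega\to\{1,\dots,n\}$ with $t_1(\Omega)\times\dots\times t_r(\Omega)\subset\mathcal{T}$.
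By Theorem~\ref{thm:transfer} we may replace each $g_{i,t}$ by $\nu_i1_{C_{i,t}}$.
The limit of the resulting sum is $\lambda(\widehat{E})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Let $\psi$ be the conditional expectation of $1_{A'}$ on $\mathscr{R}$ with respect to $\mu_\nu$.
It vanishes outside the rectangle $\Pi$.
Since $\nu$ is constant on $\Pi$, the bounds \eqref{eqn:size} and \eqref{eqn:relative} give
\[
\int\psi\intd\mu_\nu\ge2\delta_0\,\mu_\nu(\Pi)>0.
\]
Thus $E = \{\psi\ge\delta_0\}$ has positive measure, and $\lambda(\widehat{E})>0$ by Lemma~\ref{lem:grid}.

Let $\rho_{\mathbf{Q}}$ be the density in Lemma~\ref{lem:marginal}.
It is $\mathscr{R}$-measurable and vanishes outside $E$.
So for every $\mathbf{Q}\in\Omega^r$ we have
\[
\lambda\big(\widehat{E}\cap\pi_{\mathbf{Q}}^{-1}A'\big) = \int1_{A'}\,\rho_{\mathbf{Q}}\intd\mu_\nu = \int\psi\,\rho_{\mathbf{Q}}\intd\mu_\nu\ge\delta_0\,\lambda(\widehat{E}).
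\]
Averaging over $\mathbf{Q}$, we find that on an event of positive $\lambda$-measure the set $\{\mathbf{Q}:\pi_{\mathbf{Q}}(x,h)\in A'\}$ has density at least $\delta_0$ in $\Omega^r$.
It then contains one of the finitely many sets \eqref{eqn:inGrid}.
Fix $\mathbf{R} = (R_1,\dots,R_r)$ and $a$ that occur with positive measure, and replace $x$ by $x-\mathbf{R}^*(h)$.
This gives
\[
\lim\E_{h\in[H_0]^d}\,\E_x\prod_{j=0}^k1_{A'}(x+p_j^*(ah))\prod_{i=1}^r\;\prod_{Q\in\Omega-R_i}\nu_i(x_i+Q^*(h))>0.
\]

Suppose that $Q$ is not one of $p_{0,i}(a\,\cdot),\dots,p_{k,i}(a\,\cdot)$.
Then its difference with each of them is non-constant, because all of these polynomials vanish at the origin.
So Lemma~\ref{lem:delete} lets us replace the factor $\nu_i(x_i+Q^*(h))$ by $1$.
After doing so for each such pair $(i,Q)$ in turn, exactly $\kappa$ majorants remain.
Each of them equals $\theta$ wherever the first product is non-zero.
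This proves \eqref{eqn:goal} with $\zeta = 0$.
\end{proof}

\begin{thebibliography}{KMMSY}

\bibitem[BL96]{BL} V.~Bergelson and A.~Leibman, \emph{Polynomial extensions of van der Waerden's and Szemer\'edi's theorems}, J. Amer. Math. Soc. 9 (1996).

\bibitem[BLL08]{BLL} V.~Bergelson, A.~Leibman and E.~Lesigne, \emph{Intersective polynomials and the polynomial Szemer\'edi theorem}, Adv. Math. 219 (2008).

\bibitem[BR14]{BR} V.~Bergelson and D.~Robertson, \emph{Polynomial multiple recurrence over rings of integers}, arXiv:1409.7569.

\bibitem[CFZ15]{CFZ} D.~Conlon, J.~Fox and Y.~Zhao, \emph{A relative Szemer\'edi theorem}, Geom. Funct. Anal. 25 (2015).

\bibitem[CMT18]{CMT} B.~Cook, \'A.~Magyar and T.~Titichetrakun, \emph{A multidimensional Szemer\'edi theorem in the primes via combinatorics}, Ann. Comb. 22 (2018).

\bibitem[FS26]{FS} N.~Frantzikinakis and D.~Sclosa, \emph{Multidimensional Szemer\'edi theorem for pairwise independent jointly intersective polynomials}, arXiv:2610.18657.

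\bibitem[FZ15]{FZ} J.~Fox and Y.~Zhao, \emph{A short proof of the multidimensional Szemer\'edi theorem in the primes}, Amer. J. Math. 137 (2015).

\bibitem[GT08]{GT} B.~Green and T.~Tao, \emph{The primes contain arbitrarily long arithmetic progressions}, Ann. of Math. 167 (2008).

\bibitem[KMMSY]{KMMSY} W.~Kai, M.~Mimura, A.~Munemasa, S.~Seki and K.~Yoshino, \emph{Constellations in prime elements of number fields}, arXiv:2012.15669.

\bibitem[Le10]{Le} T.~H.~L\^e, \emph{Intersective polynomials and the primes}, J. Number Theory 130 (2010).

\bibitem[Lei98]{Lei98} A.~Leibman, \emph{Multiple recurrence theorem for measure preserving actions of a nilpotent group}, Geom. Funct. Anal. 8 (1998).

\bibitem[Lei05]{Lei05} A.~Leibman, \emph{Pointwise convergence of ergodic averages for polynomial actions of $\Z^d$ by translations on a nilmanifold}, Ergodic Theory Dynam. Systems 25 (2005).

\bibitem[LMP25]{LMP} A.~Lott, \'A.~Magyar and N.~R.~Ponagandla, \emph{Polynomial configurations in dense subsets of the prime lattice}, preprint, 2025.

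\bibitem[Loe75]{Loeb} P.~A.~Loeb, \emph{Conversion from nonstandard to standard measure spaces and applications in probability theory}, Trans. Amer. Math. Soc. 211 (1975).

\bibitem[Par69]{Parry} W.~Parry, \emph{Ergodic properties of affine transformations and flows on nilmanifolds}, Amer. J. Math. 91 (1969).

\bibitem[Tao06]{Tao} T.~Tao, \emph{The Gaussian primes contain arbitrarily shaped constellations}, J. Anal. Math. 99 (2006).

\bibitem[TZ08]{TZ08} T.~Tao and T.~Ziegler, \emph{The primes contain arbitrarily long polynomial progressions}, Acta Math. 201 (2008).

\bibitem[TZ15a]{TZmulti} T.~Tao and T.~Ziegler, \emph{A multi-dimensional Szemer\'edi theorem for the primes via a correspondence principle}, Israel J. Math. 207 (2015).

\bibitem[TZ15b]{TZnarrow} T.~Tao and T.~Ziegler, \emph{Narrow progressions in the primes}, in Analytic Number Theory, Springer, 2015.

\bibitem[TZ18]{TZ18} T.~Tao and T.~Ziegler, \emph{Polynomial patterns in the primes}, Forum Math. Pi 6 (2018).

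\end{thebibliography}

\end{document}
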